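\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The inverse period map for a plane quintic and a line}
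\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28; Secondary 14L24, 14J15}

\begin{abstract}
Laza proved that the GIT quotient of slope $1$ for pairs formed by a plane quintic and a line is the Baily--Borel compactification of a moduli space of $K3$ surfaces, and that the pairs with simple singularities fill out exactly the interior. We give a short proof by constructing the inverse of the period map. The $2$-form of a $K3$ surface determines an equation of the branch sextic, and a Weil divisor class on the singular double plane determines the line. This identifies the ring of invariants with a ring of automorphic forms. The theorems of Shah and Looijenga on plane sextics are not used.
\end{abstract}

\maketitle

\section{Introduction}
A moduli space that can be constructed both by geometric invariant theory (GIT) and by periods has two natural compactifications, and as a rule they differ. The basic example is that of plane sextics, or $K3$ surfaces of degree two. There the comparison rests on Shah's analysis of semistable sextics and their degenerations \cite{shah} and on Looijenga's compactifications of arrangement complements \cite{looijenga}.

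\smallskip

In his work on the singularity $N_{16}$, Laza \cite{laza} found a case where the two compactifications agree. Let $\calM(1)$ be the GIT quotient of slope $1$ for pairs $(C,L)$, where $C$ is a plane quintic and $L$ is a line. Let $\calM\subset\calM(1)$ be the locus where $C+L$ has at worst simple singularities. Laza's theorem \cite[Thms. 4.1, 4.2]{laza} states that the periods of the double plane branched along $C+L$ identify $\calM$ with an arithmetic quotient $\calD/\Gamma$, and $\calM(1)$ with its Baily--Borel compactification $(\calD/\Gamma)^*$. It is the link between the two halves of \cite{laza}, and the basis of the applications to $N_{16}$. Our purpose is to prove both assertions directly from the classical theorems on $K3$ surfaces.

\smallskip

We know of two earlier approaches. In \cite{laza}, the period map is extended over $\calM$ by simultaneous resolution and a notion of normalized lattice polarization. To recover the line from the periods, one shows that a normalization exists and that it makes a certain $(-2)$-class irreducible. The boundary is then handled by \cite[Thms. 7.6, 8.6]{looijenga}. (See \cite{gmz} for the analogous case of a quartic and two lines.) Yu and Zheng \cite{yz}, and later Yu, Zheng and Zhong \cite{yzz}, compare the compactifications for all equisingular families of sextics with nodes, respectively simple singularities. They start from the theorem of Shah and Looijenga for all sextics, use the functoriality of Looijenga's compactifications, and recognize the two sides as normalizations of one subvariety. Thus both approaches pass through the case of general sextics. That case is harder than ours, because its period map misses a divisor.

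\smallskip

In section \ref{sectgit} we prove the two facts about pairs that we need: those with simple singularities are stable, and the others form a set of codimension at least two. No classification of semistable pairs is required.

\smallskip

In section \ref{sectk3} we state and prove the theorem. We map periods to pairs, rather than pairs to periods. The families that occur are then Kuranishi families of smooth surfaces, and there is nothing to resolve. The main observation is lemma \ref{lemline}. On the singular double plane, the $(-2)$-class mentioned above becomes one half of the polarization, so any effective representative lies over a line in the branch curve. It does not matter whether the class is irreducible on the $K3$ surface, and the reflections that occur in the Torelli theorem do not change its image on the double plane. Hence the lattice polarization need not be normalized. We also keep track of the $2$-form, and obtain an isomorphism of cones. By Hartogs' theorem, invariants and automorphic forms are then the same functions, and the compactifications agree without any study of their boundaries.

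\smallskip

Several of the remaining steps are borrowed. The stability argument is an analytic form of that of Hacking \cite[\S10]{hacking} and Kim--Lee \cite{kimlee}. The two lemmas of \S\ref{sectlattice} and the five blow-ups of \S\ref{sectsurj} are essentially in \cite[\S\S4.2--4.3]{laza}; we prove them here in the form we need. Double planes are constructed over Kuranishi spaces in \cite[\S3.3]{yzz}, in the equisingular case, and very general periods are used in \cite[\S3.2]{yz} as they are in \S\ref{sectinj}. Matching invariants with automorphic forms by means of the $2$-form and an extension in codimension two is a known method; see Looijenga \cite[\S\S7--8]{looijenga} and Vinberg \cite{vinberg}.

\subsection*{Notations and Conventions}
We work over $\bC$. Stable means properly stable in the sense of \cite{git}. A plane curve is called \emph{simple} if it is reduced and has only $ADE$ singularities. This is a Zariski open condition. A \emph{root} of a lattice is a vector of square $-2$. For an even lattice $M$, the group $A_M=M^*/M$ carries the quadratic form $q_M$ with values in $\bQ/2\bZ$. The $K3$ lattice is denoted by $\Lambda$. A \emph{marking} of a $K3$ surface $S$ is an isometry $H^2(S,\bZ)\cong\Lambda$, which we treat as an identification. Line bundles and holomorphic $2$-forms on $S$ are identified with their cohomology classes. Finally,
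\[
\eta(x)=x_0\,dx_1\wedge dx_2+x_1\,dx_2\wedge dx_0+x_2\,dx_0\wedge dx_1
\]
is the standard generator of $H^0(\bP^2,K_{\bP^2}(3))$.

\section{The GIT quotient for degree $5$ pairs}\label{sectgit}
The pairs $(C,L)$ are parameterized by $X=\bP^{20}\times\bP^2$, on which $G=\SL(3)$ acts. The quotient of slope $1$ is
\[
\calM(1)=\Proj R,\qquad R=\bigoplus_{k\ge0}R_k,\qquad R_k=H^0(X,\calO(k,k))^G.
\]
Thus $R$ is the ring of invariants of the affine Segre cone $\widehat X$, whose points are the tensors $c\otimes\lambda$ with $c$ a quintic form and $\lambda$ a linear form. This cone is normal, irreducible of dimension $23$, and smooth away from its vertex. Let $U\subset\widehat X\setminus\{0\}$ be the open set where the sextic $c\lambda=0$ is simple.

\begin{proposition}\label{propgit}
The points of $U$ are stable, and $\widehat X\setminus U$ has codimension at least $2$ in $\widehat X$.
\end{proposition}

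It follows that the geometric quotient
\[
Q=U/G
\]
exists as an open subset of $\Spec R$. It is normal and irreducible of dimension $15$, and $\calM=Q/\bC^*$ is open in $\calM(1)$.

\begin{proof}[Proof of proposition \ref{propgit}]
Suppose that $c\otimes\lambda\neq0$ is not stable, and let $F=c\lambda$. By the numerical criterion, $c\otimes\lambda$ has a limit in $\widehat X$ under some nontrivial one-parameter subgroup, and then $F$ has a limit too. So there are coordinates and integers $r_0\le r_1\le r_2$, with sum zero and $r_0<0$, such that $\sum a_ir_i\ge0$ for every monomial $x_0^{a_0}x_1^{a_1}x_2^{a_2}$ of $F$. Put $m_i=r_i-r_0$ and $m=m_1+m_2=-3r_0>0$. The inequality becomes $a_1m_1+a_2m_2\ge2m$. Hence $f=F(1,y_1,y_2)$ is $O(\epsilon^{2m})$ on the polydisc $|y_i|\le\epsilon^{m_i}$, whose volume is a constant times $\epsilon^{2m}$. As $\epsilon\to0$ the volume tends to zero, but the integral of $1/|f|$ over the polydisc does not. Thus $1/|f|$ is not integrable. On the other hand, if the sextic is simple, then $dy_1\wedge dy_2/\sqrt f$ extends to a holomorphic form on the minimal resolution of the double plane. It is then square integrable, which says that $1/|f|$ is integrable. Therefore $c\otimes\lambda\notin U$.

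Next, if $C+L$ is not simple, it has a point $p$ of multiplicity at least $3$. For a reduced curve this holds because double points are of type $A_n$. If there is a multiple component $D\ne L$, take $p\in D\cap L$. If $L$ is multiple, take $p\in L\cap(C-L)$. For fixed $p$, either $C$ has multiplicity at least $3$ at $p$ (six conditions), or $C$ is singular at $p$ and $p\in L$ (four conditions). Letting $p$ vary, we get codimension at least $4-2=2$.
\end{proof}

\section{From $K3$ surfaces to pairs}\label{sectk3}
We first fix the lattices and the period domain, which are those of \cite{laza}.

\begin{notation}
Let $M$ be the lattice with a basis of roots $l,e_1,\dots,e_5$ such that $l.e_i=1$ and $e_i.e_j=0$ for $i\ne j$. The class
\begin{equation}\label{eqh}
h=2l+e_1+\dots+e_5
\end{equation}
satisfies $h^2=2$, $h.l=1$ and $h.e_i=0$. Fix a primitive embedding $M\subset\Lambda$ (see (L1) below). Then $T=M^\perp$ has signature $(2,14)$, and
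\[
\Omega=\{\omega\in T\otimes\bC\mid\omega.\omega=0,\ \omega.\bar\omega>0\}
\]
is a complex manifold of dimension $15$ with two components. Let $\Omega^+$ be one of them, let $\calD=\Omega^+/\bC^*$, and let $\Gamma\subset O(T)$ be the stabilizer of $\Omega^+$ (the group $O_-(T)$ of \cite{laza}). We write $\calA_k$ for the space of $\Gamma$-invariant holomorphic functions on $\Omega^+$ that are homogeneous of degree $-k$.
\end{notation}

Suppose that $C$ is smooth and $L$ is transversal to it, and let $S$ be the minimal resolution of the double plane branched along $C+L$. The curve over $L$ and the five exceptional curves span a copy of $M$ in $\Pic(S)$. The period of $S$, in a marking that carries this copy to $M\subset\Lambda$, gives a point $\calP(C,L)\in\calD/\Gamma$. (That this is well defined will come out of the proof.) Laza's results are the following.

\begin{theorem}\label{thmopen}
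The period map $\calP$ extends to an isomorphism $\calM\to\calD/\Gamma$.
\end{theorem}

\begin{theorem}\label{thmcompact}
The isomorphism $\calM\to\calD/\Gamma$ extends to an isomorphism of projective varieties $\calM(1)\to(\calD/\Gamma)^*$. It is induced by an isomorphism of graded rings $\bigoplus_{k\ge0}R_k\cong\bigoplus_{k\ge0}\calA_{2k}$.
\end{theorem}

After some preliminaries, we construct a map $\Phi:\Omega\to Q$ in \S\ref{sectphi}. In \S\ref{sectproofs} we show that it induces an isomorphism $\Omega/O(T)\cong Q$, and deduce both theorems.

\subsection{Standard facts}\label{sectfacts}
On lattices we use two results of Nikulin \cite[Thm. 1.14.4, \S\S1.5--1.6]{nikulin}.
\begin{itemize}
\item[(L1)] An even lattice of signature $(1,n)$ with $n\le9$ has a primitive embedding in $\Lambda$, unique up to $O(\Lambda)$.
\item[(L2)] There is a natural isomorphism $(A_M,q_M)\cong(A_T,-q_T)$. Isometries of $M$ and $T$ whose actions correspond under it extend jointly to $\Lambda$.
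\end{itemize}

On $K3$ surfaces we use the following. For (K1)--(K3), which are the surjectivity of the period map and the local and global Torelli theorems, see \cite[Chs. 6--8]{huybrechts}. For (K4) see \cite{mayer,saintdonat} and \cite[Prop. 1.7]{urabe}. For (K5) see \cite[III.7, V.22]{bhpv}.
\begin{itemize}
\item[(K1)] Every $\omega\in\Lambda\otimes\bC$ with $\omega.\omega=0$ and $\omega.\bar\omega>0$ is a holomorphic $2$-form on some marked $K3$ surface $S$, and $\Pic(S)=\omega^\perp\cap\Lambda$. A class of positive square in $\Pic(S)$ can be made nef by a sign and by reflections in roots of $\Pic(S)$.
\item[(K2)] The period map of the Kuranishi family of a marked $K3$ surface is a local isomorphism to the period domain of $\Lambda$.
\item[(K3)] Let $\psi:H^2(S',\bZ)\to H^2(S,\bZ)$ be a Hodge isometry taking a nef and big class to a nef class $h$. Then there is an isomorphism $f:S\to S'$ with $f^*=\sigma\psi$, where $\sigma$ is a product of reflections in roots of $\Pic(S)$ orthogonal to $h$.
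\item[(K4)] Let $h\in\Pic(S)$ be nef with $h^2=2$. Then $\dim H^0(S,h)=3$ and $H^1(S,h)=0$. The system $|h|$ is base point free if and only if there is no $E\in\Pic(S)$ with $E^2=0$ and $E.h=1$. In that case it defines a morphism $S\to\bar S\xrightarrow{\pi}\bP^2$. Here $\pi$ is a double cover branched along a simple sextic, and $S\to\bar S$ is the minimal resolution.
\item[(K5)] If $F=0$ is a simple sextic, then the minimal resolution $S$ of $w^2=F(x)$ is a $K3$ surface, and $\eta(x)/w$ is a nowhere vanishing holomorphic $2$-form on it. Moreover $S\to\bP^2$ factors as $S\xrightarrow{\rho}Y\to\bP^2$, where $Y\to\bP^2$ is a sequence of point blow-ups and $\rho$ is a double cover with smooth branch curve.
\end{itemize}

Finally, we need two analytic facts; see \cite[Chs. 5, 8]{gr} and \cite[\S10]{bb} respectively.
\begin{itemize}
\item[(A1)] A holomorphic map between normal complex spaces of the same pure dimension is open if its fibers are discrete, and is biholomorphic if it is bijective.
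\item[(A2)] We have $(\calD/\Gamma)^*=\Proj\bigoplus_{k\ge0}\calA_k$, and $\calD/\Gamma$ is embedded in it as a Zariski open set by evaluation of forms. No growth condition is needed in the definition of $\calA_k$, since $\dim\calD\ge3$ (Koecher's principle).
\end{itemize}

\subsection{The lattice $M$}\label{sectlattice}
The orthogonal vectors $h,e_1,\dots,e_5$ span a sublattice of index $2$ in $M$, so $|A_M|=2^6/2^2=16$. The dual $M^*$ consists of the vectors $\frac12(ah-\sum b_ie_i)$ with $a,b_i\in\bZ$ and $a\equiv\sum b_i \pmod 2$. Thus $A_M$ is generated by the classes of
\[
\xi_i=\tfrac12(h-e_i),\qquad i=1,\dots,5.
\]
We have $2\xi_i\in M$ and $\sum\xi_i=l+2h\in M$, while $\xi_i^2=0$ and $\xi_i.\xi_j=\frac12$ for $i\neq j$. So the nonzero elements of $A_M$ are the five $\xi_i$, on which $q_M=0$, and the ten $\xi_i+\xi_j$, on which $q_M=1$.

\begin{lemma}\label{lemextend}
Every $\gamma\in O(T)$ extends to an isometry of $\Lambda$ fixing $h$ and $l$.
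\end{lemma}
\begin{proof}
The isometry of $A_M$ induced by $\gamma$ permutes the $\xi_i$, since these are the only nonzero isotropic elements. As they generate $A_M$, it agrees with the action of the isometry of $M$ that fixes $l$ and permutes the $e_i$ in the same way. Now apply (L2).
\end{proof}

\begin{lemma}\label{lemfree}
Let $S$ be a $K3$ surface and $M\subset\Pic(S)$ an embedding such that $h$ is nef. Then $|h|$ is base point free if and only if the embedding is primitive.
\end{lemma}
\begin{proof}
We use the criterion of (K4). If $M$ is not primitive, its saturation is a proper even overlattice, and so contains some $\xi_i$. This class has $\xi_i^2=0$ and $\xi_i.h=1$.

Conversely, let $E\in\Pic(S)$ satisfy $E^2=0$ and $E.h=1$. Then $v=h-2E$ is a root orthogonal to $h$. The number $v.l$ is odd, so by \eqref{eqh} some $v.e_i$ is nonzero. As $v.e_i=-2E.e_i$ is even, $|v.e_i|\ge2$. The Cauchy--Schwarz inequality in the negative definite lattice $h^\perp\cap\Pic(S)$ gives $v=\pm e_i$. Hence $E=\frac12(h\mp e_i)$, which lies in $M\otimes\bQ$ but not in $M$.
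\end{proof}

\subsection{The pair associated to a period}\label{sectphi}
\begin{definition}
A marked $K3$ surface $S$ is \emph{$M$-marked} if $\Pic(S)$ contains the sublattice $M\subset\Lambda$ and $h$ is nef.
\end{definition}

We impose no condition on $l$ or the $e_i$. By (K1), every $\omega\in\Omega$ is a $2$-form on an $M$-marked surface, since the changes of marking that make $h$ nef preserve the line $\bC\omega$.

Let $S$ be $M$-marked. By lemma \ref{lemfree} and (K4), we have a morphism $S\to\bar S\xrightarrow{\pi}\bP^2$ with simple branch sextic $B$. Let $N\subset\Pic(S)$ be spanned by the contracted curves, so that the Weil divisor class group is $\Cl(\bar S)=\Pic(S)/N$. By Riemann--Roch, a root of $\Pic(S)$ is effective up to sign. Since $h$ is nef, it follows that
\begin{equation}\label{eqroots}
\text{every root of $\Pic(S)$ orthogonal to $h$ lies in $N$.}
\end{equation}

\subsubsection{The line}
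Let $\bar h,\bar l\in\Cl(\bar S)$ be the images of $h$ and $l$.

\begin{lemma}\label{lemline}
The class $\bar l$ contains exactly one effective divisor $D$, and $2D=\pi^*L$ for a line $L\subset B$. The spaces $H^0(S,l)$ and $H^0(S,h-l)$ are one-dimensional, and the product of their generators is an equation of $L$.
\end{lemma}
\begin{proof}
The classes $l$ and $h-l$ are roots of degree $1$ with respect to $h$, so both are effective. By \eqref{eqh} and \eqref{eqroots} we have $2\bar l=\bar h$, so both map to $\bar l$.

Let $D$ be any effective divisor of class $\bar l$. Then $2D$ belongs to $|\bar h|$, and so equals $\pi^*L$ for a line $L$. Since $\pi$ is \'etale away from $B$, this forces $L\subset B$. As $B$ contains finitely many lines, the projective space $|\bar l|$ is finite, and hence a point. Both $H^0(S,l)$ and $H^0(S,h-l)$ inject into $H^0(\bar S,\calO(D))=\bC$. The divisor of the product of their generators pushes forward to $2D=\pi^*L$.
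\end{proof}

\subsubsection{The equation}
Let $\omega$ be a nonzero holomorphic $2$-form on $S$, and choose a basis $x=(x_0,x_1,x_2)$ of $H^0(S,h)$. By (K5), the section $\eta(x)/\omega$ of $3h$ satisfies
\begin{equation}\label{eqF}
\bigl(\eta(x)/\omega\bigr)^2=F(x)
\end{equation}
for a unique sextic form $F$, and $F$ is an equation of $B$. Write $F=c\lambda$, where $\lambda$ is an equation of the line of lemma \ref{lemline}. The tensor $c\otimes\lambda\in U$ does not depend on the scaling of $\lambda$.

For $g\in\GL(3)$ we have $\eta(gx)=\det(g)\eta(x)$. Hence multiplying $x$ by a scalar leaves $c\otimes\lambda$ unchanged, while a change of basis in $G$ moves it in its $G$-orbit. We obtain a point $\Phi(S,\omega)\in Q$, and \eqref{eqF} shows that
\begin{equation}\label{eqweight}
\Phi(S,t\omega)=t^{-2}\,\Phi(S,\omega)\qquad(t\in\bC^*).
\end{equation}

\begin{proposition}\label{propphi}
The point $\Phi(S,\omega)$ depends only on the $O(T)$-orbit of $\omega\in\Omega$. The resulting map $\Phi:\Omega\to Q$ is holomorphic.
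\end{proposition}
\begin{proof}
Let $S$ and $S'$ be $M$-marked, with forms $\omega$ and $\omega'=\gamma\omega$ for some $\gamma\in O(T)$. Extend $\gamma$ by lemma \ref{lemextend} and apply (K3) to $\gamma^{-1}$. We get an isomorphism $f:S\to S'$ with $f^*\omega'=\omega$, $f^*h=h$ and $f^*l=\sigma(l)$. By \eqref{eqroots}, $\sigma(l)\equiv l$ modulo $N$. So the induced isomorphism $\bar S\to\bar S'$ respects $\bar l$. Bases that correspond under $f$ therefore give the same $F$ and, by lemma \ref{lemline}, the same line.

For the second assertion, let $S_0$ be $M$-marked with form $\omega_0$. By (K2), it is a fiber of a family $\calS\to V$ of marked $K3$ surfaces over a small polydisc $V\subset\Omega$ around $\omega_0$, such that each $\omega\in V$ is a $2$-form on the fiber $S_\omega$. These forms make up a holomorphic relative $2$-form. The classes $h$ and $l$ are of type $(1,1)$ on every fiber, so by the exponential sequence they come from line bundles $\calH$ and $\calL$ on $\calS$. In what follows we shrink $V$ as needed.

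Since $H^1(S_0,h)=0$, a basis of $H^0(S_0,h)$ extends to sections $x_0,x_1,x_2$ of $\calH$. On nearby fibers they remain independent and have no common zero. Thus every $S_\omega$ is $M$-marked, and $x$ restricts to a basis of $H^0(S_\omega,h)$. By lemma \ref{lemline} and Grauert's base change theorem, there are sections $s$ of $\calL$ and $s'$ of $\calH\otimes\calL^{-1}$ that vanish identically on no fiber. The identities
\[
\bigl(\eta(x)/\omega\bigr)^2=F_\omega(x),\qquad ss'=\lambda_\omega(x),\qquad F_\omega=c_\omega\lambda_\omega
\]
determine $F_\omega$, $\lambda_\omega$ and $c_\omega$ in turn. Each is the unique solution of a system of linear equations depending holomorphically on $\omega$. So $\omega\mapsto c_\omega\otimes\lambda_\omega$ is a holomorphic lift of $\Phi|_V$ to $U$.
\end{proof}

\subsection{Proofs of theorems \ref{thmopen} and \ref{thmcompact}}\label{sectproofs}
The group $O(T)$ acts properly discontinuously on $\Omega$, so $\Omega/O(T)$ is a normal (Hausdorff) complex space of pure dimension $15$. We first show that $\Phi$ maps it bijectively to $Q$.

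\subsubsection{Surjectivity}\label{sectsurj}
Let $c\otimes\lambda\in U$ define the pair $(C,L)$. Apply (K5) to $F=c\lambda$ to get $\rho:S\to Y$ and the form $\omega=\eta(x)/w$. Let $h\in\Pic(S)$ be the pullback of $\calO_{\bP^2}(1)$.

Among the blow-ups in $Y\to\bP^2$, consider those centered on the strict transform of $L$, and let $E_1,\dots,E_n$ be the total transforms on $Y$ of their exceptional curves. They satisfy $E_i.E_j=-\delta_{ij}$. As $L$ is smooth, its total transform is $L'+\sum E_i$, where $L'$ is its strict transform. The curve $L'$ lies in the branch locus of $\rho$, so $\rho^*L'$ is twice a smooth rational curve. Let $l$ be the class of this curve, and let $e_i=\rho^*E_i$. Then
\[
2l=h-e_1-\dots-e_n,\qquad l^2=-2,\qquad h.e_i=0,\qquad e_i.e_j=-2\delta_{ij}.
\]
The first relation gives $l.e_i=1$, and squaring it gives $-8=2-2n$, that is, $n=5$.

We have embedded $M$ in $\Pic(S)$. Since $|h|$ is base point free, the embedding is primitive by lemma \ref{lemfree}. By (L1) there is a marking under which it becomes the fixed embedding $M\subset\Lambda$. Now $S$ is $M$-marked and $\omega\in\Omega$. The sextic form in \eqref{eqF} is $c\lambda$, and the line of lemma \ref{lemline} is $L$. Hence $\Phi(\omega)$ is the orbit of $c\otimes\lambda$.

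\subsubsection{Injectivity}\label{sectinj}
If $\Phi(\omega)=\Phi(\omega')$, then the two surfaces with their $2$-forms are isomorphic, because each is the minimal resolution of the same surface $w^2=F(x)$ with the form $\eta(x)/w$. Thus
\begin{equation}\label{eqfiber}
\Phi(\omega)=\Phi(\omega')\ \Longrightarrow\ \omega'=g\omega\ \text{ for some }g\in O(\Lambda).
\end{equation}
In particular the fibers of $\Phi$ are countable analytic sets, hence discrete. By (A1), $\Phi$ is open.

Call $\omega\in\Omega$ \emph{very general} if $\omega^\perp\cap\Lambda=M$. Such points form the complement of countably many proper hyperplane sections, so they are dense. If $\omega$ in \eqref{eqfiber} is very general, then $g^{-1}M\subset\omega^\perp\cap\Lambda=M$. Both lattices are primitive of rank $6$, so they are equal. Then $gT=T$, and $\omega'\in O(T)\omega$.

Now suppose that two different $O(T)$-orbits have the same image. Choose disjoint $O(T)$-invariant open neighborhoods $W$ and $W'$ of them. The set $W\cap\Phi^{-1}(\Phi(W'))$ is open and nonempty, so it contains a very general point. By the previous paragraph this point is $O(T)$-equivalent to a point of $W'$, a contradiction.

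\subsubsection{Invariants and automorphic forms}
By (A1), the bijection $\Omega/O(T)\to Q$ is biholomorphic. As $Q$ is connected, some element of $O(T)$ exchanges the components of $\Omega$. So $\Phi$ gives an isomorphism
\begin{equation}\label{eqcones}
\Omega^+/\Gamma=\Omega/O(T)\xrightarrow{\ \sim\ }Q.
\end{equation}
For $k\ge0$, the following spaces are now identified, compatibly with products:
\begin{itemize}
\item[i)] $R_k$, that is, the $G$-invariant holomorphic functions on the manifold $\widehat X\setminus\{0\}$ that are homogeneous of degree $k$;
\item[ii)] the holomorphic functions on $Q$ that are homogeneous of degree $k$;
\item[iii)] $\calA_{2k}$.
\end{itemize}
Indeed, an element of $R_k$ restricts to the dense open set $Q\subset\Spec R$. Conversely, a function as in ii) pulls back to $U$, and extends to $\widehat X\setminus\{0\}$ by proposition \ref{propgit} and Hartogs' theorem. The extension is invariant and homogeneous by continuity. The spaces ii) and iii) correspond by \eqref{eqcones} and \eqref{eqweight}.

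Passing to the even part of a graded ring does not change its $\Proj$. By (A2) we conclude that
\[
\calM(1)=\Proj\bigoplus_{k\ge0}R_k\ \cong\ \Proj\bigoplus_{k\ge0}\calA_{2k}=(\calD/\Gamma)^*.
\]
The isomorphism of rings is pullback by $\Phi$. So for $\omega\in\Omega^+$, the point of $\calM$ defined by $\Phi(\omega)$ goes to the point of $\calD/\Gamma$ defined by $\omega$. By \eqref{eqcones}, the open set $\calM$ is therefore mapped isomorphically onto $\calD/\Gamma$. By \S\ref{sectsurj}, the image of a pair $(C,L)\in\calM$ is the period of its $K3$ surface, in any marking of the kind constructed there. When $C$ is smooth and $L$ is transversal, the classes $l,e_1,\dots,e_5$ of \S\ref{sectsurj} are those of the curve over $L$ and of the five exceptional curves, in any order, so this period is $\calP(C,L)$. This proves theorems \ref{thmopen} and \ref{thmcompact}. \qed

\end{document}
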